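\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Endpoint estimates and finite type]{Endpoint estimates for the Bergman projection characterize finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A25; Secondary 32T25, 42B20}
\keywords{Bergman projection, weak-type (1,1), Bloch space, finite type}

\begin{abstract}
Let $\Omega$ be a smoothly bounded domain that is either pseudoconvex in $\C^2$ or convex in $\C^n$. We prove that its Bergman projection is of weak type $(1,1)$ only if $\Omega$ has finite type, and likewise for boundedness from $L^\infty$ to the Bloch space. This is the converse of the classical results of Nagel--Rosay--Stein--Wainger and McNeal. It comes with a dichotomy: as $p\to\infty$, the $L^p$ norm of the projection grows either at most linearly or at least quadratically.
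\end{abstract}

\maketitle

\section{Introduction and main results}

A basic theme of several complex variables is that the boundary geometry of a domain governs the regularity of its canonical operators. In the $L^2$ theory the relation is exact. A smoothly bounded pseudoconvex domain admits a subelliptic estimate for the $\overline\partial$-Neumann problem if and only if it has finite type \cite{Ko72,Gr74,Ca83,Ca87}.

The real-variable theory of the Bergman projection has been developed in one direction. On strongly pseudoconvex domains \cite{PS77}, on pseudoconvex domains of finite type in $\C^2$ \cite{NRSW89,Mc89}, and on convex domains of finite type \cite{Mc94a,MS94}, the projection behaves like a one-parameter singular integral \cite{Mc94b}. It therefore has the usual endpoint estimates. This leaves the converse problem: can these estimates hold on a domain of infinite type? We show that, in both of the last two classes, they cannot.

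Let $\Omega\subset\C^n$ be a bounded domain with $C^\infty$ boundary, and let $\delta$ be the distance to $\partial\Omega$. Integrals are taken with respect to Lebesgue measure, and $|S|$ is the measure of $S$. The Bergman projection is
\[
Pf(a)=\int_\Omega f\,\overline{K_a},\qquad f\in L^2(\Omega),
\]
where $K$ is the Bergman kernel and $K_a=K(\cdot,a)$. Write $\|P\|_p\in[1,\infty]$ for its norm on $L^p$. We say that $P$ is of weak type $(1,1)$ if $t\,|\{|Pf|>t\}|\le C\|f\|_1$ for all $f\in L^2$ and $t>0$. The Bloch space $\mathcal B$ consists of the holomorphic functions with $\sup\delta|\nabla f|<\infty$. Finite type is meant in the sense of D'Angelo \cite{DA82}.

On the disc, $\|P\|_p$ is comparable to $p$ for $p\ge2$ \cite{Zh06}, so on the bidisc it is comparable to $p^2$. Huo and Wick \cite{HW20} showed that the weak-type estimate fails on the bidisc. For smooth domains of infinite type, the closest earlier work that we know is that of Halfpap, Nagel and Wainger \cite{HNW10}. They found tube domains with a very flat point whose Bergman kernel is singular off the boundary diagonal. That rules out standard kernel estimates on those domains, but it does not decide the weak-type estimate. We know of no earlier converse for a general class of domains.

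\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded domain with $C^\infty$ boundary that is either pseudoconvex in $\C^2$ or convex in $\C^n$, $n\ge2$. Then the following are equivalent:
\begin{enumerate}
\item $P$ is of weak type $(1,1)$;
\item $\|P\|_p\le Cp$ for all $p\ge2$;
\item $\liminf_{p\to\infty}\|P\|_p/p^2=0$;
\item $P:L^\infty\to\mathcal B$ is bounded;
\item $\Omega$ is of finite type.
\end{enumerate}
\end{theorem}

Since $\|P\|_p\ge1$, the equivalence of (2) and (3) gives a gap in the possible rates of growth.

\begin{corollary}
For such a domain, either $\|P\|_p\le Cp$ for all $p\ge2$, or $\|P\|_p\ge cp^2$ for all $p\ge2$.
\end{corollary}

\begin{remark}
One point of infinite type suffices, and the boundary need not contain an analytic disc. For instance, (1)--(4) all fail on the convex domain $\{|w|^2+e^{2-1/|z|^2}<1\}$. We prove no upper bound for $\|P\|_p$ in the infinite type case, and we do not treat nonconvex domains in dimension $n\ge3$.
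\end{remark}

The Marcinkiewicz theorem gives $\|P\|_q\le C/(q-1)$ for $1<q\le3/2$ under (1). Duality and interpolation then give $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear. That (5) implies (1) and (4) follows from known kernel estimates. The new implications are $(3)\Rightarrow(5)$ and $(4)\Rightarrow(5)$.

Near a point of infinite type we find a holomorphic image of a large part of a bidisc on which $K(a,a)$ is as large as the local geometry allows. The kernel then carries a fixed amount of $L^1$ mass in each of about $p^2$ disjoint regions. Plurisubharmonicity collects this mass at a single point. Only diagonal lower bounds for $K$ are needed.

For convex domains the bidisc is affine. Affine rescaling at infinite type points was used by Zimmer \cite{Zi16} for the Kobayashi metric. In $\C^2$ there need be no holomorphic support function, and the Levi form may concentrate on very thin sets. We pass to rigid models $\{\Re w>\phi(z)\}$ and prove a rigidity statement: $L^p$ bounds force a reverse doubling condition on $\Delta\phi$. Doubling of $\Delta\phi$ was introduced as a sufficient condition for kernel estimates by Christ \cite{Ch91}. Our lower bounds for $K$ use bounded plurisubharmonic weights, following Catlin \cite{Ca89}.

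Section \ref{S:count} contains the counting argument, and Section \ref{S:convex} treats convex domains. In Section \ref{S:models} we construct the models, and in Section \ref{S:kernels} we estimate their kernels. Section \ref{S:C2} completes the case of $\C^2$. The classical direction is recalled in Section \ref{S:suff}.

\section{From bidiscs to quadratic growth}\label{S:count}

This section gives an upper and a lower bound for $\int_S|K_a|$. A \emph{box centered at $a$} is a set $Q=\Phi(E)$, where $E$ is a bounded balanced domain and $\Phi$ is an injective holomorphic map with constant Jacobian and $\Phi(0)=a$. Averaging over circles gives
\begin{equation}\label{eq:mean}
|f(a)|^p\le\frac1{|Q|}\int_Q|f|^p,\qquad f\text{ holomorphic on }Q,\quad p\ge1.
\end{equation}

\begin{lemma}
If $Q\subset\Omega$ is a box centered at $a$ and $S\subset\Omega$ is measurable, then
\begin{equation}\label{eq:upper}
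\int_S|K_a|\le\|P\|_p\,(|S|/|Q|)^{1/p}.
\end{equation}
If \textup{(4)} holds, $\e$ is a unit vector and $[a,a+t\e]\subset\Omega$, then
\begin{equation}\label{eq:bloch}
\int_\Omega|K_a-K_{a+t\e}|\le C\int_0^t\frac{ds}{\delta(a+s\e)}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:upper}, apply \eqref{eq:mean} to $Pb$, where $b$ is the sign of $K_a$ on $S$ and zero elsewhere. For \eqref{eq:bloch}, integrate $\nabla Pb$ along the segment, where $b$ is the sign of $K_a-K_{a+t\e}$.
\end{proof}

In the next lemma, $K$ may be any kernel on a domain $X$ that is holomorphic in the first variable, antiholomorphic in the second, and nonnegative on the diagonal.

\begin{lemma}\label{lem:count}
Let $U_1,U_2\subset\C$ be bounded domains, and let $F$ be a holomorphic map from a neighborhood of $\overline U_1\times\overline U_2$ to $X$. Let $S\Subset X$, let $\ell_j>0$ be continuous on $S$, and let $f_j>0$ be continuous on $\overline U_j$. Assume that every point $a=F(\zeta_1,\zeta_2)$, $\zeta_j\in\overline U_j$, is the center of a box $Q_a\subset S$ with
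\[
|Q_a|K(a,a)\ge c_0,\qquad C_0^{-1}f_j(\zeta_j)\le\ell_j\le C_0f_j(\zeta_j)\ \text{ on }Q_a\quad(j=1,2).
\]
Let $\omega_j$ be the harmonic measure of $U_j$ at a point $\zeta_j^0$, and put $m_j=\int\log_+\bigl(f_j(\zeta_j^0)/f_j\bigr)\,d\omega_j$. Then there is $a\in F(\overline U_1\times\overline U_2)$ with
\[
\int_S|K_a|\ge c(c_0,C_0)\,m_1m_2.
\]
\end{lemma}

\begin{proof}
Put $T=2C_0^2$ and $t_{j,i}=f_j(\zeta^0_j)T^{-i}$ for $i\ge0$. The sets
\[
S_{ik}=\{b\in S:\ \ell_1(b)/t_{1,i}\text{ and }\ell_2(b)/t_{2,k}\text{ lie in }[C_0^{-1},C_0]\}
\]
are pairwise disjoint. The function $N_{ik}(\zeta)=\int_{S_{ik}}|K_{F(\zeta)}|$ is continuous and separately subharmonic. If $f_1(\zeta_1)=t_{1,i}$ and $f_2(\zeta_2)=t_{2,k}$, then $Q_{F(\zeta)}\subset S_{ik}$, so $N_{ik}(\zeta)\ge c_0$ by \eqref{eq:mean}.

Run independent Brownian motions in $U_1$ and $U_2$ from $\zeta_1^0$ and $\zeta_2^0$ until they exit. Let $p_{j,i}$ be the probability that $f_j$ takes the value $t_{j,i}$ along the $j$th path. Optional stopping, in one variable at a time, gives
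\[
\iint N_{ik}\,d\omega_1\,d\omega_2\ge c_0\,p_{1,i}\,p_{2,k}.
\]
A path meets every level between its initial and final values of $f_j$. Hence $\sum_ip_{j,i}\ge m_j/\log T$. Now sum over $i$ and $k$.
\end{proof}

For $p\ge2$ we shall always write
\begin{equation}\label{eq:U}
R=e^p,\qquad U=\{\lambda\in\C:\Re\lambda>1,\ |\lambda|<R\}.
\end{equation}
The vertical side of $U$ has harmonic measure at $R/2$ bounded below by an absolute constant. So for $U_j=U$, $\zeta_j^0=R/2$ and $f_j=\Re\lambda$ we have $m_j\ge cp$.

Finally, we choose a base point. The points of infinite type form a compact set \cite{DA82}. If this set is nonempty, take a point of it at maximal distance from the origin. An embedded analytic disc in $\partial\Omega$ consists of points of infinite type. By the maximum principle,
\begin{equation}\label{eq:nodisc}
\text{no embedded analytic disc in $\partial\Omega$ passes through the base point.}
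\end{equation}
In Sections \ref{S:convex}--\ref{S:C2}, $\Omega$ has infinite type and the base point is moved to $0$.

\section{From endpoint estimates to finite type: convex domains}\label{S:convex}

Here we prove $(3)\Rightarrow(5)$ and $(4)\Rightarrow(5)$ for convex $\Omega$. For $a\in\Omega$ let
\[
I(a)=\{v:\ a+\zeta v\in\Omega\text{ for all }|\zeta|\le1\},\qquad Q_a=a+\tfrac12I(a).
\]
Then $Q_a$ is a box. An affine function $\ell$ that is positive on $\Omega$ satisfies $\frac12\ell(a)\le\ell\le\frac32\ell(a)$ on $Q_a$. The following bound is known (compare \cite{NP03}); we give the short proof.

\begin{lemma}\label{lem:convexK}
We have $|Q_a|K(a,a)\ge c_n$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the compact set of complex linear functionals with $\Re L<1$ on $\Omega-a$. Choose $L_1,\dots,L_n\in\mathcal L$ to maximize $J=|\det(L_1,\dots,L_n)|$. By Cramer's rule, each $L\in\mathcal L$ is a combination of the $L_j$ with coefficients of modulus at most $1$. Hence $\{\sum|L_jv|<1\}\subset I(a)$, and $|I(a)|\ge c_nJ^{-2}$. Also $\Omega-a$ lies in the product of half-planes $\{\Re L_j<1\}$, so $K(a,a)\ge(4\pi)^{-n}J^2$.
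\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(5)$ and $(4)\Rightarrow(5)$ for convex domains]
On a convex boundary the type equals the maximal order of contact with complex lines \cite{Mc92,BS92}. By compactness of the set of directions, some line has infinite order of contact at $0$. Choose unitary coordinates $(z,w,z'')$ in which this line is the $z$-axis and $\Omega\subset\{\Re w>0\}$. We work in the plane $z''=0$. There $\Omega$ is given near $0$ by $\Re w>\psi(z,\Im w)$, with $\nabla\psi(0)=0$ and $\psi(z,0)=O(|z|^N)$ for every $N$.

For small $h>0$ let $r(h)$ be the largest $r$ with $\{|z|<r\}\times\{h\}\subset\Omega$. This function is concave, and $r(0+)=0$ by \eqref{eq:nodisc}. Thus it increases near $0$. Moreover $r(h)\ge c_Nh^{1/N}$ for every $N$. Fix $p$ and put $\kappa=1/(4R^2)$. There are arbitrarily small $h$ with
\[
r(4Rh)\le(1+\kappa/10)\,r(h/4),
\]
since otherwise $r$ would decay like a positive power of $h$. Take such an $h$, and put $r=r(h/4)$ and $H=4Rh$. Since $\nabla\psi(0)=0$, for small $h$ we have
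\begin{equation}\label{eq:product}
(z,h\lambda)\in\Omega\quad\text{whenever }|z|<r,\ \Re\lambda\ge\tfrac12,\ |\lambda|\le6R.
\end{equation}

After a rotation of $z$, the point $(r(H),H)$ lies on $\partial\Omega$. Let $\ell$ be a real affine function that is positive on $\Omega$ and vanishes at this point. It is nonnegative on $\{|z|\le r(H)\}\times\{H\}$, so on our plane
\[
\ell=\alpha\,(r(H)-\Re z)+\Re\bigl(\beta(w-H)\bigr),\qquad\alpha\ge0.
\]
Using \eqref{eq:product} with $z\to r$ and $|w-H|\le H/2$, we get $|\beta|H/2\le\alpha\kappa r/10$. In particular $\alpha>0$. Define
\[
F(\zeta,\lambda)=\bigl(r(1-\kappa\zeta),h\lambda\bigr),\qquad\ell_1=\frac{\ell}{\alpha\kappa r},\qquad\ell_2=\frac{\Re w}h.
\]
By \eqref{eq:product}, $F$ maps $U'\times U'$ into $\Omega$, where $U'=\{\Re\lambda\ge\frac12,\ |\lambda|<2R\}$. On $\overline U\times\overline U$ we have $|\ell_1\circ F-\Re\zeta|\le\frac12$ and $\ell_2\circ F=\Re\lambda$.

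Let $Y=F(\overline U\times\overline U)$ and $S=\bigcup_{a\in Y}Q_a$. Lemmas \ref{lem:count} and \ref{lem:convexK}, with $U_1=U_2=U$, give a point $a\in Y$ with
\begin{equation}\label{eq:convexlow}
\int_S|K_a|\ge c_np^2.
\end{equation}

We next bound $|S|$. If $b,b'\in Y$, then $b+(b-b')/(4R)\in F(U'\times U')\subset\Omega$. Convexity gives $I(b')\subset5R\,I(b)$. Also $Y\subset b^0+6I(b^0)$ for $b^0=F(R/2,R/2)$. Hence $|S|\le e^{C_np}|Q_a|$. By \eqref{eq:upper} and \eqref{eq:convexlow}, $\|P\|_p\ge c_np^2$, so (3) fails.

Suppose that (4) holds, and let $\e$ be the unit vector of the $w$-axis. For small $h$ and $t$ we have $\delta(a+t\e)\ge c(h+t)$. By convexity,
\[
I(a+t\e)\supset\tfrac12\bigl(I(a)+ct\,\D\e\bigr).
\]
The $w$-component of each vector in $I(a)$ has modulus at most $Rh$. Therefore $|Q_{a+t\e}|\ge c\,(t/Rh)^2|Q_a|$, and this exceeds $|S|$ for $t=e^{Cp}h$. Now \eqref{eq:bloch}, together with \eqref{eq:upper} for the exponent $2$ at the point $a+t\e$, gives $\int_S|K_a|\le Cp$. For large $p$ this contradicts \eqref{eq:convexlow}.
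\end{proof}

\section{Rigid models at a point of infinite type in $\C^2$}\label{S:models}

Let $\Omega\subset\C^2$ be pseudoconvex. The aim of this section is to produce limit domains on which the Levi form is as far from doubling as we wish. In unitary coordinates near $0$,
\[
\Omega=\{\eta>0\},\qquad\eta(z,w)=\Re w-\psi(z,\Im w),\qquad\psi(0)=0,\quad\nabla\psi(0)=0,
\]
and $\eta$ is comparable to $\delta$. We write $D(x,s)$ for a planar disc. Green functions are normalized so that $G_{D(x,s)}(x,z)=\log(s/|z-x|)$.

A \emph{model} consists of a disc $\Delta$, a H\"older continuous subharmonic function $\phi$ on $\overline\Delta$, and maps
\[
\Phi_k(z,w)=\bigl(x_k+s_kz,\ g_k(z)+h_kw\bigr),\qquad s_k,h_k>0,\quad g_k\text{ holomorphic on }\Delta,
\]
such that
\begin{equation}\label{eq:model}
\Phi_k\to0,\qquad h_k^{-1}\,\eta\circ\Phi_k\to\Re w-\phi(z)
\end{equation}
uniformly on $\Delta\times\{|w|\le T\}$ for every $T$. We denote the Riesz measure of $\phi$ by $\mu$. Translating or dilating $z$, or dividing $w$ and $\phi$ by the same positive number, turns a model into a model.

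\begin{proposition}\label{prop:models}
For every $M\ge16$ there is a model on $D(0,M)$ with $\mu(\overline{D(0,1)})>0$ and
\[
\mu\bigl(\overline{D(0,1)}\bigr)\ge\tfrac M4\,\mu\bigl(D(0,\tfrac12)\bigr).
\]
\end{proposition}

Parametrize $\partial\Omega$ by $q=(z,y)$, where $y=\Im w$. Put
\[
\kappa=-\eta_z/\eta_w,\qquad L=(1,\kappa),\qquad\Lambda=-4\sum\eta_{j\bar k}L_j\overline{L_k}.
\]
These are smooth functions of $(z,y)$, and $\Lambda\ge0$ by pseudoconvexity. For $q=(x,y)$ define $y_q(z)$ by solving $\dot y=\Im(\kappa\dot z)$ along the segment $[x,z]$, starting from $y$. For $\beta\ge0$ set
\[
m_\beta(q,s)=\int_{D(x,s)}\bigl(\Lambda(z,y_q(z))+\beta\bigr)\,dA(z).
\]
At a point of infinite type in $\C^2$, all iterated derivatives of $\Lambda$ along $L$ and $\overline L$ vanish \cite{Ko72,BG77}. By Taylor's formula along the lifted rays,
\begin{equation}\label{eq:flat}
m_0(0,s)=O(s^N)\quad\text{for every }N.
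\end{equation}

We also use Bishop's discs \cite{Bi65}. For small $q=(x,y)$ and $s$ there is a function $g$, holomorphic on $D(x,s)$ and $C^1$ on its closure, such that
\[
\eta(z,g(z))=0\ \text{ on }|z-x|=s,\qquad\Im g(x)=y,\qquad|g'|\le1.
\]
Indeed, the boundary values $Y$ of $\Im g$ must solve $Y=y+\mathcal H[\psi(x+se^{i\theta},Y)]$, where $\mathcal H$ is conjugation on the unit circle. Since $\nabla\psi$ is small, this is a contraction on a ball $\|Y-y\|_{C^{1,1/2}}\le cs$.

Fix $M$. For small $\varepsilon>0$, call $(q,s)$ \emph{admissible} if $|q|<\varepsilon$ and $0<s\le\varepsilon(\varepsilon-|q|)$. Call $\beta>0$ \emph{good} if
\[
m_\beta(q,s)\le M\,m_\beta(q,s/2)\quad\text{for all admissible }(q,s).
\]

\begin{lemma}\label{lem:window}
There are $\varepsilon_0,C_M,\gamma_M>0$, depending on $M$ and $\Omega$, with the following property. Let $\varepsilon\le\varepsilon_0$, let $\beta$ be good, and let $(q,s)$ be admissible, with $q=(x,y)$. Let $g$ be the Bishop disc over $\Delta=D(x,Ms)$ with $\Im g(x)=y$. Put
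\[
h=m_\beta(q,s),\qquad u(z)=\eta(z,g(z)),\qquad d\nu=\mathbf 1_\Delta\,\Lambda(z,\Im g(z))\,dA.
\]
Then
\begin{enumerate}
\item[(a)] $\nu(D(x',t))\le C_M(t/s)^{\gamma_M}h$ for $x'\in\Delta$ and $t>0$;
\item[(b)] $\bigl|u-\frac1{2\pi}\int G_\Delta(\cdot,\zeta)\,d\nu(\zeta)\bigr|\le C_Msh$ on $\Delta$;
\item[(c)] $|\nu(D(x,t))-m_0(q,t)|\le C_Ms^2h$ for $t\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants may depend on $M$. The chain rule gives $g'=\kappa(z,\Im g)+u_z/\eta_w$. Since $|g'|\le1$, it follows that
\begin{equation}\label{eq:pde}
|4u_{z\bar z}+\Lambda(z,\Im g)|\le C|\nabla u|.
\end{equation}
Define
\[
H=\sup_{x'\in\Delta}\int\log\frac{4Ms}{|z-x'|}\,d\nu(z).
\]
Then $H<\infty$ and $\nu(\Delta)\le2H$. As $u$ vanishes on $\partial\Delta$,
\[
|\nabla u(z)|\le C\int_\Delta\frac{|u_{\zeta\bar\zeta}|}{|z-\zeta|}\,dA(\zeta).
\]
Integrate this and use \eqref{eq:pde}. For small $s$ we get $\int|u_{z\bar z}|\le C\nu(\Delta)$, and then
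\[
\sup_{x'\in\Delta}\int_\Delta|\nabla u|\log\frac{4Ms}{|z-x'|}\,dA\le CsH.
\]
Hence the left side of (b) is at most $CsH$. Using also
\[
\int_\Delta\frac{dA(z)}{|z-x'||z-\zeta|}\le C\log\frac{4Ms}{|x'-\zeta|},
\]
we obtain
\begin{equation}\label{eq:gradu}
\int_\Delta\frac{|\nabla u|}{|z-x'|}\,dA\le CH,\qquad x'\in\Delta.
\end{equation}

For $x'\in\Delta$ put $q'=(x',\Im g(x'))$. If $\varepsilon\le1/(4M)$, then $(q',s/2)$ is admissible. Along rays from $x'$, the function $\Im g$ satisfies the equation for $y_{q'}$ with an error $O(|\nabla u|)$. Gronwall's inequality gives
\[
|\Im g(z)-y_{q'}(z)|\le C\int_{[x',z]}|\nabla u|.
\]
Integrate in polar coordinates about $x'$, and use \eqref{eq:gradu} and the Lipschitz continuity of $\Lambda$. For $t\le s$ this yields
\begin{equation}\label{eq:compare}
\Bigl|\nu(D(x',t))-\int_{D(x',t)\cap\Delta}\Lambda(z,y_{q'}(z))\,dA\Bigr|\le C_1H\pi t^2.
\end{equation}

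Let $\tilde\nu=\nu+(\beta+C_1H)\mathbf 1_\Delta\,dA$. Suppose that $D(x',t)\subset\Delta$ and $8t\le s/2$. By \eqref{eq:compare}, both $m_\beta(q',t)$ and $C_1H\pi t^2$ are at most $\tilde\nu(D(x',t))$. Since $\beta$ is good,
\[
\tilde\nu(D(x',8t))\le m_\beta(q',8t)+128\,C_1H\pi t^2\le2M^3\,\tilde\nu(D(x',t)).
\]
Every set $D(x',t)\cap\Delta$ with $x'\in\Delta$ and $t\le s$ contains a disc of radius $t/2$. So $\tilde\nu$ is a doubling measure on the metric space $\Delta$, with a constant depending only on $M$. A doubling measure on a connected space is reverse doubling \cite[Chapter 13]{He01}. Therefore, using \eqref{eq:compare} at $x$,
\[
\tilde\nu(D(x',t))\le C(t/s)^{\gamma_M}\,\tilde\nu(D(x,s))\le C(t/s)^{\gamma_M}(h+Hs^2).
\]
This implies $H\le C(h+Hs^2)$, so $H\le Ch$ when $s$ is small. All three assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:models}]
Fix $\varepsilon\le\varepsilon_0$. The number $\beta_1=1+\sup\Lambda$ is good. Suppose that $2^{-j}\beta_1$ is good for every $j$. Then $m_0(0,s)\le Mm_0(0,s/2)$ for $s\le\varepsilon^2$, and \eqref{eq:flat} forces $m_0(0,\varepsilon^2)=0$. Apply Lemma \ref{lem:window} at $(0,\varepsilon^2)$ and let $\beta\to0$. We get $u\equiv0$, contrary to \eqref{eq:nodisc}.

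So there is a good $\beta\le\beta_1$ for which $\beta/2$ is not good. Hence some admissible pair satisfies
\[
h:=m_\beta(q,s)\ge\tfrac M2\,m_\beta(q,s/2).
\]
It follows that $m_0(q,s/2)\le2h/M$. Also $\pi\beta s^2\le8h/M\le h/2$, so $m_0(q,s)\ge h/2$.

Let $\varepsilon\to0$ along a sequence, and use the maps
\[
\Phi(z,w)=\bigl(x+sz,\ g(x+sz)+hw\bigr),\qquad|z|<M.
\]
By (a), a subsequence of the rescaled measures $\nu/(2\pi h)$ converges weakly, and their Green potentials converge uniformly to a H\"older function $-\phi$. By (b), $u(x+sz)/h\to-\phi(z)$ uniformly. Since $\Phi\to0$ and $\nabla\psi(0)=0$, we obtain \eqref{eq:model}. Finally, (c) gives $2\pi\mu(D(0,\frac12))\le2/M$ and $2\pi\mu(\overline{D(0,1)})\ge\frac12$.
\end{proof}

\section{Pointwise estimates for the limit kernels}\label{S:kernels}

In this section and the next we assume that (3) or (4) holds. Constants may depend on $\Omega$, but not on the model. For a model put
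\[
\Omega_\phi=\{(z,w):\ z\in\Delta,\ \Re w>\phi(z)\}.
\]
By \eqref{eq:model}, $\Phi_k$ maps each compact subset of $\Omega_\phi$ into $\Omega$ for large $k$. The kernels $(s_kh_k)^2K(\Phi_k\cdot,\Phi_k\cdot)$ are locally bounded. After passing to a subsequence, they converge locally uniformly on $\Omega_\phi\times\Omega_\phi$ to a kernel $K^\phi$. We do not need to identify this limit.

From now on a box is a set $\{|z-x|<r,\ |w-G(z)|<h\}$, with $G$ holomorphic on $D(x,r)$. Its center is $(x,G(x))$ and its volume is $\pi^2r^2h^2$.

\begin{lemma}\label{lem:upper}
Let $Q\subset\Omega_\phi$ be a box centered at $a$, let $S\subset\Omega_\phi$, and let $p\ge2$. Then
\[
\int_S|K^\phi_a|\le B_p\,(1+|S|/|Q|)^{1/p}.
\]
Here we may take $B_p=\|P\|_p$. If \textup{(4)} holds, we may take $B_p=Cp$.
\end{lemma}

\begin{proof}
The maps $\Phi_k$ have constant Jacobian, so \eqref{eq:upper} passes to the limit by exhaustion of $Q$ and $S$. This proves the first choice.

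Assume (4), and write $Q=\{|z-x|<r,\ |w-G|<h\}$. Then $\Re G-\phi\ge h$. So for $t>0$ the box $\{|z-x|<r,\ |w-G-t|<h+t\}$ also lies in $\Omega_\phi$. Passing to the limit in \eqref{eq:bloch}, and in \eqref{eq:upper} with exponent $2$, we get
\[
\int_S|K_a^\phi|\le C\log\Bigl(1+\frac th\Bigr)+\frac h{h+t}\Bigl(\frac{|S|}{|Q|}\Bigr)^{1/2}.
\]
Take $t=h(|S|/|Q|)^{1/2}$.
\end{proof}

Under either (3) or (4), interpolation or the last assertion shows that $B_{1000}<\infty$.

\begin{lemma}\label{lem:lower}
Let $D(x,s)\Subset\Delta$, $a=(x,w_0)\in\Omega_\phi$ and $H>0$. Let $\sigma$ be continuous and subharmonic on $\overline{D(x,s)}$, and harmonic on $D(x,s/8)$. Suppose that
\[
\sigma\le\phi\ \text{ on }\partial D(x,s),\qquad\sigma\le\phi+C_0H\ \text{ on }D(x,s),\qquad\Re w_0\le\sigma(x)-H.
\]
Then $K^\phi(a,a)\ge c(C_0)\,s^{-2}H^{-2}$.
\end{lemma}

\begin{proof}
We may assume that $x=0$ and $s=H=1$. We take $T$ large, and then $k$ large. In the coordinates given by $\Phi_k$, define on $\{|z|\le1,\ |w|\le T\}$
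\[
\tilde w=w-T^{-3/2}w^2,\qquad f=\sigma(z)+\tfrac14|z|^2-\tfrac12-\Re\tilde w.
\]
At points of $\Omega$ in this set we have $\Re w\ge\phi(z)-o(1)$. Moreover
\[
\Re\tilde w\ge\Re w-T^{-1/2}|\Re w|,
\]
and on $|w|=T$,
\[
\Re\tilde w\ge T^{1/2}+\Re w-2T^{-1/2}|\Re w|.
\]
Thus, at such points, $f\le C_0$ everywhere, and $f<0$ where $|z|=1$ or $|w|=T$. So $\Psi=f_++f_+^2$, extended by zero, is a plurisubharmonic function on $\Omega$ with $0\le\Psi\le C_0+C_0^2$.

Write $\sigma=\Re G$ on $D(0,\frac18)$. Use the coordinates
\[
\zeta=\bigl(z,\ \tilde w-G(z)-\tilde w_0+G(0)\bigr),
\]
which are centered at $a$. On $\{|\zeta|<\frac1{10}\}$ their Jacobian is close to $1$, and
\[
f=f(a)+\tfrac14|\zeta_1|^2-\Re\zeta_2\ge\tfrac14.
\]
Hence $i\partial\overline\partial\Psi\ge c\,i\partial\overline\partial|\zeta|^2$ on the part of this set that lies in $\Omega$.

Let $\chi(\zeta)$ be a cutoff supported in $\{|\zeta|<\frac1{10}\}$ and equal to $1$ near $0$. For a large absolute constant $A$, the weight $W=A\Psi+4\chi\log|\zeta|$ is plurisubharmonic on $\Omega$. On the support of $\overline\partial\chi$ it satisfies $i\partial\overline\partial W\ge i\partial\overline\partial|\zeta|^2$.

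We use H\"ormander's estimate in the following form \cite{Ho65,De82,Bl05}. If $\Omega$ is pseudoconvex, $W$ is plurisubharmonic, and $\alpha$ is a $\overline\partial$-closed $(0,1)$-form with $i\overline\alpha\wedge\alpha\le b\,i\partial\overline\partial W$, then $\overline\partial v=\alpha$ has a solution with $\int|v|^2e^{-W}\le\int be^{-W}$. Take $\alpha=\overline\partial\chi$. Since $|\zeta|^{-4}$ is not locally integrable, $v$ vanishes at $\Phi_k(a)$. Thus $\chi-v$ is holomorphic on $\Omega$, equals $1$ at $\Phi_k(a)$, and has squared norm at most $C(C_0)(s_kh_k)^2$. The extremal property of $K$ gives the result.
\end{proof}

We now compare these two bounds to show that $\mu$ cannot concentrate.

\begin{proposition}\label{prop:reverse}
There are $C,\gamma>0$ such that, in every model,
\begin{equation}\label{eq:reverse}
\mu(D(x,t))\le C(t/s)^\gamma\mu(D(x,s)),\qquad t\le s,\quad D(x,s)\Subset\Delta.
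\end{equation}
\end{proposition}

\begin{proof}
Let $\phi_{x,s}$ be the Poisson integral of $\phi$ on $D(x,s)$, and put
\[
\Gamma(x,s)=\max_{\overline{D(x,s)}}(\phi_{x,s}-\phi)=\max_{x'\in D(x,s)}\int G_{D(x,s)}(x',\cdot)\,d\mu.
\]
This quantity is monotone under inclusion of discs. Let $\alpha\in(0,10^{-3}]$ be small. For $x'\in D(x,s)$ and $t\le d(x'):=s-|x'-x|$, put
\[
\ell(x',t)=1+\alpha\log\bigl(d(x')/t\bigr).
\]
We claim that
\begin{equation}\label{eq:claim}
\Gamma(x',t)\,\ell(x',t)\le4\Gamma(x,s).
\end{equation}

Suppose not. The left side is bounded, because $\phi$ is H\"older. Choose $(x_0,t_0)$ that violates \eqref{eq:claim} and attains the supremum up to a factor $1.001$. Then $\ell_0=\ell(x_0,t_0)>4$. Rescale so that $t_0=\Gamma(x_0,t_0)=1$, and put $E=e^{\ell_0/\alpha}$. Thus $E\ge e^{4/\alpha}$ and $d(x_0)\ge E^{3/4}$.

Choose $x_1\in D(x_0,1)$ with $\phi_{x_0,1}(x_1)-\phi(x_1)=1$. For $\xi\le\frac12$ we have $E^\xi\le d(x_1)$ and $\ell(x_1,E^\xi)\ge(1-\xi)\ell_0-\alpha$. By the choice of $(x_0,t_0)$,
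\begin{equation}\label{eq:slow}
\Gamma(x_1,E^\xi)\le\frac{1.002}{1-\xi},\qquad\xi\le\tfrac12.
\end{equation}

Put $a_\lambda=(x_1,\phi(x_1)+\lambda)$ and $a=a_{0.9}$. The function $\sigma=\phi_{x_1,2}$ satisfies $\sigma(x_1)\ge\phi(x_1)+1$ and $\sigma\le\phi+2$. Lemma \ref{lem:lower}, with $H=0.1$, gives $K^\phi(a,a)\ge c$.

If $\Gamma(x_1,t)\le\Re\lambda-0.01$, then $a_\lambda$ is the center of a box in $\Omega_\phi$ with radii $t$ and $0.005$. To see this, take $G$ with $G(x_1)=\phi(x_1)+\lambda$ and with $\Re G-\phi_{x_1,t}$ constant. By \eqref{eq:slow} we may use
\[
t=E^{-11}\ \text{ if }\Re\lambda\ge0.1,\qquad t=E^{-0.13}\ \text{ if }\lambda=0.9,\qquad t=E^{1/2}\ \text{ if }\Re\lambda\ge2.02.
\]
If $Q$ and $Q'$ are boxes centered at $b$ and $b'$, then \eqref{eq:mean} and Lemma \ref{lem:upper} give
\[
|K^\phi(b,b')|\le B_{1000}\,|Q|^{-1}\bigl(1+|Q|/|Q'|\bigr)^{1/1000}.
\]
Apply this with $b=a$, $b'=a_\lambda$, and then with the roles exchanged. We obtain
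\[
|K^\phi(a_\lambda,a)|\le
\begin{cases}CB_{1000}\,E^{0.29},&\Re\lambda\ge0.1,\\ CB_{1000}\,E^{-0.99},&\Re\lambda\ge2.02.\end{cases}
\]
In the rectangle $\{0.1<\Re\lambda<2.02,\ |\Im\lambda|<20\}$, the right side has harmonic measure at least $0.4$ at the point $0.9$. The two-constants theorem gives
\[
c\le K^\phi(a,a)\le CB_{1000}\,E^{0.6\cdot0.29-0.4\cdot0.99}\le CB_{1000}\,E^{-0.2}.
\]
This is false if $\alpha$ is small in terms of $B_{1000}$. So \eqref{eq:claim} holds. With $\theta=e^{-7/\alpha}$ it gives
\begin{equation}\label{eq:half}
\Gamma(x,\theta s)\le\tfrac12\Gamma(x,s).
\end{equation}

It remains to pass from $\Gamma$ to $\mu$. Clearly $\mu(D(x,t))\le\Gamma(x,2t)/\log2$. For the other direction, let $x'$ attain the maximum in $\Gamma(x,s)$, and write $d=d(x')$. Comparison with a half-plane gives
\[
G_{D(x,s)}(x',z)\le\log\Bigl(1+\frac{2d}{|z-x'|}\Bigr)\le\log_+\frac{\theta d}{|z-x'|}+\log\frac3\theta.
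\]
By \eqref{eq:half} at $x'$,
\[
\Gamma(x,s)\le\Gamma(x',\theta d)+C\mu(D(x,s))\le\tfrac12\Gamma(x,s)+C\mu(D(x,s)).
\]
So $\Gamma(x,s)\le C\mu(D(x,s))$. Iterating \eqref{eq:half} now proves \eqref{eq:reverse}.
\end{proof}

Reverse doubling lets us use nearby mass of $\mu$ in Lemma \ref{lem:lower}, with no upper bound on that mass.

\begin{lemma}\label{lem:mass}
Let $D(x,4d)\Subset\Delta$, $a=(x,w_0)$ and $h=\Re w_0-\phi(x)>0$. If $\Gamma(x,d/2)\le h$ and $\mu(D(x,2d))\ge8h$, then $K^\phi(a,a)\ge c\,d^{-2}h^{-2}$.
\end{lemma}

\begin{proof}
We may assume that $x=0$ and $d=h=1$. Define
\[
\mu'=8\int_2^3\frac{\mu|_{D(0,r)}}{\mu(D(0,r))}\,dr.
\]
Then $\mu'\le\mu$, and $\mu'$ has mass $8$ and is carried by $D(0,3)$.

Consider a disc $D(z,t)$ with $t\le1$. The radii $r\le|z|-t$ contribute nothing to its $\mu'$-measure. If $r\ge|z|+\sqrt t$, then $D(z,\sqrt t)\subset D(0,r)$, and \eqref{eq:reverse} bounds the quotient by $Ct^{\gamma/2}$. The remaining radii fill an interval of length at most $2\sqrt t$. Hence
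\[
\mu'(D(z,t))\le C\bigl(t^{\gamma/2}+t^{1/2}\bigr).
\]

So the Green potential $v$ of $\mu'$ in $D(0,4)$ is continuous, vanishes on the boundary, and satisfies $v\le C$. Also $v(0)\ge8\log\frac43>2$. The function $\phi+v$ is subharmonic, since $\mu'\le\mu$. Replace it on $D(0,\frac12)$ by its Poisson integral, and call the result $\sigma$. Then $\sigma\le\phi+C+1$ and $\sigma(0)\ge\phi(0)+2$. Lemma \ref{lem:lower} applies with $s=4$ and $H=1$.
\end{proof}

\section{From endpoint estimates to finite type: domains in $\C^2$}\label{S:C2}

We shall show that $B_p\ge cp^2$ for all large $p$. By Lemma \ref{lem:upper}, this contradicts both (3) and (4). The proof has three steps. We first let $M\to\infty$ to obtain a flat planar region, then uniformize that region, and finally apply the counting lemma.

\begin{proof}[Proof of $(3)\Rightarrow(5)$ and $(4)\Rightarrow(5)$ in $\C^2$]
\emph{Step 1: the flat region.} Take the models $\phi_M$ of Proposition \ref{prop:models}, for integers $M\ge16$. Normalize them by $\mu_M(\overline{D(0,1)})=M$, so that $\mu_M(D(0,\frac12))\le4$. Let $D_1,D_2,\dots$ be the discs with rational center and radius, and put $k=\lfloor(\log M)^{1/3}\rfloor$.

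For large $M$ we can choose $\tau_M\in[k,\log M-k]$ at distance at least $k$ from each number $\log\mu_M(D_i)$, $i\le k$. Divide $\phi_M$ and $w$ by $e^{\tau_M}$, and pass to a diagonal subsequence. Then each sequence $\mu_M(D_i)$ tends to $0$ or to $\infty$, and
\[
\mu_M\bigl(D(0,\tfrac12)\bigr)\to0,\qquad\mu_M\bigl(\overline{D(0,1)}\bigr)\to\infty.
\]

Let $Z$ be the complement of the union of those $D_i$ for which the limit is $0$. Then $\mu_M\to0$ on compact subsets of $\C\setminus Z$, and $\mu_M\to\infty$ on every disc that meets $Z$. Put $d(z)=\operatorname{dist}(z,Z)$, so that $\frac12\le d(0)\le1$.

By \eqref{eq:reverse} there is $\theta_1>0$ with $\mu_M(D(z_0,\theta_1t))\le\frac12\mu_M(D(z_0,t))$. Consequently,
\begin{equation}\label{eq:perfect}
Z\cap\{\theta_1t\le|z-z_0|\le t\}\ne\emptyset,\qquad z_0\in Z,\quad t>0.
\end{equation}

\emph{Step 2: uniformization.} Let $V$ be the component of $\C\setminus Z$ that contains $0$. Let $\Pi:\D\to V$ be a universal covering map with $\Pi(0)=0$.

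The hyperbolic density of $V$ is comparable to $1/d$, as in \cite{BP78}. The upper bound is the Schwarz lemma. For the lower bound at $z$, take a nearest point $z_0\in Z$, and use \eqref{eq:perfect} to find $z_1\in Z$ with $\theta_1d(z)\le|z_1-z_0|\le d(z)$. Then compare $V$ with $\C\setminus\{z_0,z_1\}$. Thus
\begin{equation}\label{eq:koebe}
C^{-1}d(\Pi(\zeta))\le(1-|\zeta|)\,|\Pi'(\zeta)|\le C\,d(\Pi(\zeta)).
\end{equation}

Fix a large $p$, let $R$ and $U$ be as in \eqref{eq:U}, and put
\[
U_1=\{|\zeta|<1-1/R\},\qquad U^*=\{|\zeta|\le1-1/(3R)\},\qquad f_1=d\circ\Pi.
\]
By \eqref{eq:koebe}, $|\nabla\log f_1|\le C/(1-|\zeta|)$. Hence
\begin{equation}\label{eq:size}
e^{-Cp}\le f_1\le e^{Cp},\qquad|\Pi'|\le e^{Cp}\qquad\text{on }U^*.
\end{equation}
Since $\log|\Pi'|$ is harmonic, \eqref{eq:koebe} also shows that the mean of $\log f_1$ on $\partial U_1$ is $-p+O(1)$. So the number $m_1$ of Lemma \ref{lem:count}, with $\zeta_1^0=0$, is at least $p-C$.

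Let $V_1\subset V$ be a compact neighborhood of $\Pi(U^*)$. We have $\mu_M(V_1)\to0$. By \eqref{eq:reverse}, the logarithmic potential of $\mu_M|_{V_1}$ tends to $0$ uniformly on $\Pi(U^*)$. Subtracting this potential from $\phi_M$ leaves a function harmonic in the interior of $V_1$. So for large $M$ there is a function $G$, holomorphic near $U^*$, with
\begin{equation}\label{eq:gauge}
|\phi_M\circ\Pi-\Re G|\le0.01\quad\text{on }U^*.
\end{equation}
By compactness we may also assume that, for every $x\in\Pi(\overline U_1)$,
\[
D(x,4d(x))\Subset D(0,M),\qquad\mu_M\bigl(D(x,2d(x))\bigr)\ge16R.
\]
Fix such an $M$ and write $\phi=\phi_M$.

\emph{Step 3: counting.} Define
\[
F(\zeta,\lambda)=\bigl(\Pi(\zeta),\ G(\zeta)+\lambda\bigr),\qquad S=F\bigl(U^*\times\{\Re\lambda\ge\tfrac12,\ |\lambda|\le2R\}\bigr).
\]
By \eqref{eq:gauge}, $S$ is a compact subset of $\Omega_\phi$. The Jacobian of $F$ is $\Pi'$, so $|S|\le e^{Cp}$ by \eqref{eq:size}.

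Let $\zeta\in\overline U_1$, $\lambda\in\overline U$, $a=F(\zeta,\lambda)$, $x=\Pi(\zeta)$ and $d=d(x)$. On $D(x,d)$ take the branch of $\Pi^{-1}$ that sends $x$ to $\zeta$. By the Schwarz--Pick lemma, it maps $D(x,d/2)$ into $U^*$. Hence the box
\[
Q_a=\bigl\{|z-x|<d/2,\ \ |w-G(\Pi^{-1}z)-\lambda|<\tfrac12\Re\lambda\bigr\}
\]
is centered at $a$ and contained in $S$. Its volume is $\pi^2d^2(\Re\lambda)^2/16\ge e^{-Cp}$.

On $Q_a$, the functions $\ell_1=d(z)$ and $\ell_2=\Re w-\phi(z)$ are within a factor $3$ of $f_1(\zeta)$ and $\Re\lambda$, respectively. By \eqref{eq:gauge}, $\Gamma(x,d/2)\le0.02$. Lemma \ref{lem:mass} therefore gives $|Q_a|K^\phi(a,a)\ge c_0$, with $c_0$ independent of $p$ and $M$.

Apply Lemma \ref{lem:count} to $K^\phi$, with $U_2=U$. Together with Lemma \ref{lem:upper}, it gives a point $a$ for which
\[
cp^2\le\int_S|K_a^\phi|\le B_p\bigl(1+e^{Cp}\bigr)^{1/p}\le C'B_p.
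\]
This is the required bound.
\end{proof}

\section{From finite type to the endpoint estimates}\label{S:suff}

For completeness we recall why (5) implies (1) and (4). Suppose that $\Omega$ is of finite type. We use the following known facts: see \cite{NRSW89,Mc89} for $\C^2$, \cite{Mc94a,MS94} for convex domains, and \cite{Mc94b} for the singular integral formulation.

There is a quasi-distance $\varrho$ for which $\Omega$, with Lebesgue measure, is a space of homogeneous type and $K$ is a standard Calder\'on--Zygmund kernel. Moreover, if $B_\varrho$ denotes its balls, then
\[
|\nabla_aK(b,a)|\le\frac C{t\,|B_\varrho(a,t)|},\qquad t=\varrho(a,b)+\delta(a)+\delta(b).
\]

Since $P$ is bounded on $L^2$, the Calder\'on--Zygmund theorem on spaces of homogeneous type \cite{CW71} gives (1). Splitting $\Omega$ into the sets where $2^j\delta(a)\le t<2^{j+1}\delta(a)$, we get
\[
\int_\Omega|\nabla_aK(\cdot,a)|\le C\sum_{j\ge0}\frac1{2^j\delta(a)}\le\frac{C}{\delta(a)}.
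\]
This is (4), and Theorem \ref{thm:main} is proved. \qed

\end{document}
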